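\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The asymptotic constant in the Erd\H{o}s--P\'osa Theorem for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k,\ell)$ be the least integer such that every graph without $k$ disjoint cycles of length at least $\ell$ has a set of at most $f(k,\ell)$ vertices meeting all such cycles. Complete graphs give $f(k,\ell)\geq (k-1)\ell$. Birmel\'e, Bondy and Reed conjectured that $f(2,\ell)=\ell$, and Ma and Zu proved that $f(2,\ell)\leq \frac32\ell+\frac72$.

We show that $f(k,\ell)=(k-1+o(1))\ell$ for every fixed $k\geq 2$. In particular, the conjecture holds asymptotically. This follows from a structural result: for fixed $k$ and $\eps>0$ and large $\ell$, a graph of treewidth at least $(1+\eps)\ell$ contains $k$ disjoint cycles of length at least $\ell$, or a cycle whose length is between $\ell$ and $(1+\eps)\ell$. We also determine asymptotically the maximum treewidth of a graph that excludes as a minor a disjoint union of a fixed number of cycles.
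\end{abstract}

\section{Introduction}

A standard packing and covering problem asks how many vertices are needed to destroy all cycles in a graph that has few disjoint cycles. Throughout, graphs are finite and simple, and ``disjoint'' means vertex-disjoint. The order of magnitude was found in 1965.

\begin{thm}[Erd\H{o}s and P\'osa~\cite{EP}]
Every graph contains $k$ disjoint cycles or a set of $O(k\log k)$ vertices meeting all its cycles.
\end{thm}

Given $\ell\geq 3$, call a cycle \emph{long} if its length is at least $\ell$. Let $f(k,\ell)$ be the least integer such that every graph without $k$ disjoint long cycles has a set of at most $f(k,\ell)$ vertices meeting all its long cycles. This number is finite by a theorem of Robertson and Seymour~\cite{RS5}. Birmel\'e, Bondy and Reed~\cite{BBR} proved the bound $O(k^2\ell)$, and Fiorini and Herinckx~\cite{FH} lowered it to $O(\ell k\log k)$. The right order of magnitude is given by the next theorem.

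\begin{thm}[Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW}]\label{mnsw}
For $k\geq 2$ and $\ell\geq 3$, we have $f(k,\ell)\leq 6k\ell+O(k\log k)$.
\end{thm}

For a lower bound, consider $K_{k\ell-1}$. It has too few vertices to contain $k$ disjoint long cycles, and it keeps a long cycle until only $\ell-1$ vertices remain. Hence
\begin{equation}\label{lower}
f(k,\ell)\geq (k-1)\ell .
\end{equation}
For $k=2$, this example is believed to be extremal.

\begin{conj}[Birmel\'e, Bondy and Reed~\cite{BBR}]\label{bbr}
For every $\ell\geq 3$, we have $f(2,\ell)=\ell$.
\end{conj}

\section{Main results}

\subsection{Previous results}

It was shown in~\cite{BBR} that $f(2,\ell)\leq 2\ell+3$. Meierling, Rautenbach and Sasse~\cite{MRS} improved this to $\frac53\ell+\frac{29}{2}$. The best bound known to us is the following.

\begin{thm}[Ma and Zu~\cite{MZ}]\label{mz}
For every $\ell\geq 3$, we have $f(2,\ell)\leq \frac32\ell+\frac72$.
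\end{thm}

A related question concerns the treewidth $\tw(G)$. Birmel\'e~\cite{Bir} proved that every graph with $\tw(G)\geq \ell-1$ has a long cycle. Gollin, Hendrey, Oum and Reed~\cite{GHOR} considered an $h$-vertex graph $H$ that is a disjoint union of $r$ cycles. They proved that graphs with no $H$-minor have treewidth at most $\frac32h+O(r^2\log r)$, and at most $h+O(\sqrt h)$ when $r=2$.

\subsection{The main result in brief}

We show that~\eqref{lower} is asymptotically sharp for every $k$.

\begin{thm}\label{EPmain}
Fix $k\geq 2$. Then $f(k,\ell)=(k-1+o(1))\ell$ as $\ell\to\infty$. In particular, $f(2,\ell)=(1+o(1))\ell$.
\end{thm}

Thus, for fixed $k$, the coefficients $6k$ in Theorem~\ref{mnsw} and $\frac32$ in Theorem~\ref{mz} can be replaced by the optimal ones. We do not prove the exact equality in Conjecture~\ref{bbr}. Our error term comes from a grid minor theorem, and the $o(1)$ tends to zero slowly.

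\subsection{A structural form of the main result}

Theorem~\ref{EPmain} follows from a version of Birmel\'e's theorem in which the length of the cycle is also bounded from above.

\begin{thm}[Main Theorem]\label{main}
For every integer $k\geq 1$ and every $0<\eps<1$ there is $\ell_0=\ell_0(k,\eps)$ with the following property. If $\ell\geq \ell_0$ and $\tw(G)\geq (1+\eps)\ell$, then $G$ contains
\begin{center}
\begin{tabular}{lp{5in}}
$(a)$ & $k$ disjoint cycles of length at least $\ell$, or\\
$(b)$ & a cycle of length at least $\ell$ and at most $(1+\eps)\ell$.
\end{tabular}
\end{center}
\end{thm}

The bound on the treewidth is asymptotically best possible, since $K_{\ell-1}$ has treewidth $\ell-2$ and no long cycle. Outcome $(a)$ cannot be omitted, as one sees by subdividing every edge of a large complete graph $2\ell$ times.

Theorem~\ref{main} also gives the optimal coefficient in the result of~\cite{GHOR} for every fixed $r$.

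\begin{cor}\label{twcor}
Fix $r\geq 1$, and let $H$ be an $h$-vertex disjoint union of $r$ cycles. The maximum treewidth of a graph with no $H$-minor is $(1+o(1))h$ as $h\to\infty$.
\end{cor}

\section{The proof idea}

In their work on stability in the Erd\H{o}s--Gallai Theorem, F\"uredi, Kostochka, Luo and Verstra\"ete~\cite{FKLV} apply a sequence of contractions, each selected so that it changes the number of edges only slightly. They analyze the graph in which no such step is available, and lift what they find there to the original graph. They combine this with Kopylov's disintegration~\cite{Kopy}, which peels a graph down to a core. Our argument loosely resembles theirs, but the quantity that changes slowly is the length of a cycle. None of the lemmas of~\cite{FKLV} is needed.

We keep a cycle $B$ of length less than $\ell$, a set $S$ that separates $B$ from a \emph{core} of large treewidth, and $|S|$ disjoint paths from $B$ to $S$. Contracting these paths and shortening the arcs of $B$ between them gives a minor in which $S$ is the vertex set of a cycle. In each round we replace one edge of this contracted cycle by a detour through the core, and then move $S$ forward. The detour is chosen so that, in the original graph, $B$ grows by at most $\eps\ell$. If $(b)$ fails, then $B$ can never become long. But the core shrinks in every round, so at some point no such detour exists. We then find $k$ disjoint cycles in a grid minor rooted at $S$ that lift to long cycles of $G$.

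Several ingredients are familiar. Brambles were used to study long cycles in~\cite{BBR,GHOR}. The reduction to graphs whose cycle lengths avoid an interval starting at $\ell$ appears, with longer intervals, in~\cite{FH,MNSW}. Moving a separator while keeping it linked by Menger's theorem is a standard device for tree-decompositions; see~\cite{BD}. The main new step is Lemma~\ref{detour}, which supplies the detours.

\section{Tools}

\subsection{Classical theorems}

A \emph{$Y$--$S$ path} meets $Y$ only in its first vertex and $S$ only in its last; it may be a single vertex. Two vertex sets \emph{touch} if they intersect or are joined by an edge.

\begin{thm}[Seymour and Thomas~\cite{ST}]\label{haven}
Let $\tw(G)\geq w$. To each $Z\subseteq V(G)$ with $|Z|\leq w$ one can assign the vertex set $\beta(Z)$ of a component of $G-Z$, so that any two of the sets $\beta(Z)$ touch.\qed
\end{thm}

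A \emph{separation} of $G$ is a pair $(A,A')$ of edge-disjoint subgraphs with union $G$. Its \emph{order} is $|V(A)\cap V(A')|$. A \emph{tangle of order $\theta$} is a set $\mathcal T$ of separations of order less than $\theta$ such that
\begin{itemize}
\item for each separation $(A,A')$ of order less than $\theta$, one of $(A,A')$ and $(A',A)$ is in $\mathcal T$;
\item if $(A_i,A_i')\in\mathcal T$ for $i=1,2,3$, then $A_1\cup A_2\cup A_3\neq G$ and $V(A_1)\neq V(G)$.
\end{itemize}

A \emph{model} of the $g\times g$ grid in $G$ consists of disjoint connected subgraphs $\eta(i,j)$ for $1\leq i,j\leq g$, called \emph{branch sets}, and, for each edge of the grid, one edge of $G$ joining the corresponding branch sets. Here $i$ is the row and $j$ is the column. A cycle of the grid \emph{lifts} to a cycle of $G$ that uses the chosen edges and a path in each branch set it visits. Disjoint cycles lift to disjoint cycles.

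\begin{thm}[Marx, Seymour and Wollan~\cite{MSW}]\label{msw}
For all integers $1\leq n\leq g$ there is $\theta$ with the following property. Let $\mathcal T$ be a tangle of order at least $\theta$ in a graph $G$, and let $F$ be a set of $n$ vertices. Suppose that no $(A,A')\in\mathcal T$ of order less than $n$ has $F\subseteq V(A)$. Then $G$ has a model of the $g\times g$ grid in which each of $\eta(1,1),\dots,\eta(n,1)$ contains a vertex of $F$.\qed
\end{thm}

We call such a model \emph{rooted at $F$}. Each of these $n$ branch sets contains exactly one vertex of $F$, and the other branch sets contain none. Let $\theta(n)$ be the number given by Theorem~\ref{msw} for $g=n+1$.

\begin{thm}[Erd\H{o}s and Szekeres~\cite{ES}]\label{es}
Every sequence of $m^2$ distinct numbers has a monotone subsequence of length $m$.\qed
\end{thm}

\begin{thm}[Gy\'arf\'as and Lehel~\cite{GL}]\label{gl}
If a family of subtrees of a tree has no $k$ pairwise disjoint members, then some set of at most $k-1$ nodes meets all its members.\qed
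\end{thm}

\subsection{Claims on separators}

For the rest of this section, fix $G$, $w$ and $\beta$ as in Theorem~\ref{haven}. If $\beta(Z')$ avoids $Z$, then it is connected in $G-Z$ and touches the component $\beta(Z)$. Therefore
\begin{equation}\label{mono}
\beta(Z')\cap Z=\emptyset\quad\text{implies}\quad \beta(Z')\subseteq\beta(Z).
\end{equation}
In particular, $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.

Call a set $S$ with $|S|\leq w$ \emph{firm} if $\beta(Z)$ meets $S$ for every $Z$ with $|Z|<|S|$. Every subset $F$ of a firm set $S$ is firm. Indeed, if $|Z|<|F|$, then $\beta(Z\cup(S\setminus F))$ meets $S$, hence meets $F$, and it is contained in $\beta(Z)$.

\begin{lem}\label{sep}
Let $|Y|\leq w$, and let $S$ be a smallest set with $\beta(S)\cap Y=\emptyset$. Then $|S|\leq|Y|$, and\\
$(i)$ $S$ is firm;\\
$(ii)$ there are $|S|$ disjoint $Y$--$S$ paths, and they avoid $\beta(S)$;\\
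$(iii)$ every vertex of $S$ has a neighbor in $\beta(S)$.
\end{lem}

\begin{proof}
The set $Y$ itself is a candidate for $S$, so $|S|\leq|Y|$. Let $|Z|<|S|$. By minimality, $\beta(Z)$ meets $Y$. Hence $\beta(Z)\not\subseteq\beta(S)$, and by~\eqref{mono}, $\beta(Z)$ meets $S$. This proves $(i)$.

It also shows that $\beta(Z)$ contains a $Y$--$S$ path, which avoids $Z$. So Menger's theorem gives $|S|$ disjoint $Y$--$S$ paths. Each starts outside $\beta(S)$ and stops on reaching $S$, so it avoids $\beta(S)$. This proves $(ii)$.

If some $s\in S$ had no neighbor in $\beta(S)$, then $\beta(S)$ would be a component of $G-(S\setminus\{s\})$. By~\eqref{mono} it would equal $\beta(S\setminus\{s\})$, contrary to the minimality of $S$.
\end{proof}

\begin{lem}\label{exist}
For every integer $1\leq N\leq w$ there is a firm set of size $N$.
\end{lem}

\begin{proof}
Among the sets $Z$ with $|Z|<N$, choose one with $|\beta(Z)|$ minimum. Take $v\in\beta(Z)$, and apply Lemma~\ref{sep} to $Y=Z\cup\{v\}$. We get a firm set $S$ with $|S|\leq N$. By~\eqref{mono}, $\beta(S)\subseteq\beta(Z)\setminus\{v\}$. So the choice of $Z$ gives $|S|=N$.
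\end{proof}

\subsection{A property of firm sets}

\begin{lem}\label{grid}
Let $S$ be firm, and let $F\subseteq S$ with $|F|=n\geq 1$. If $|S|+3\theta(n)\leq w$, then $G[\beta(S)\cup F]$ has a model of the $(n+1)\times(n+1)$ grid rooted at $F$.
\end{lem}

\begin{proof}
Let $G_1=G[\beta(S)\cup F]$. Consider a separation of $G_1$ of order less than $\theta(n)$, and let $Z$ be the set of vertices common to its two sides. By~\eqref{mono}, $\beta(S\cup Z)$ is a connected subset of $G_1-Z$. So it lies in one side and is disjoint from the other. Let $\mathcal T$ consist of those separations $(A,A')$ of order less than $\theta(n)$ for which $A$ is disjoint from $\beta(S\cup Z)$.

Take three members $(A_i,A_i')$ of $\mathcal T$, with common vertex sets $Z_1,Z_2,Z_3$. The set $\beta(S\cup Z_1\cup Z_2\cup Z_3)$ is defined, is a nonempty subset of $V(G_1)$, and avoids $A_1\cup A_2\cup A_3$. Thus $\mathcal T$ is a tangle of order $\theta(n)$ in $G_1$.

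Now let $(A,A')\in\mathcal T$ have common vertex set $Z$ with $|Z|<n$, and put $Z^*=Z\cup(S\setminus F)$. Then $|Z^*|<|S|$, so $\beta(Z^*)$ meets $S$. It also contains $\beta(S\cup Z)$. Take a $\beta(S\cup Z)$--$S$ path inside $\beta(Z^*)$. Its last vertex is in $F$ and its other vertices are in $\beta(S)$, so it is a path of $G_1-Z$. It starts outside $A$, and therefore it ends outside $A$. Hence $F\not\subseteq V(A)$, and Theorem~\ref{msw} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Put
\[
a=2\lceil 2/\eps\rceil,\qquad m=k(a+2),\qquad n=2m^2 ,
\]
and choose $\ell_0>2kn$ so that $\eps\ell_0\geq 3\max\{\theta(n),\theta(2kn)\}$. Let $\ell\geq\ell_0$ and $\tw(G)\geq(1+\eps)\ell$, and suppose that $G$ satisfies neither $(a)$ nor $(b)$. Fix $\beta$ as in Theorem~\ref{haven}, with $w=(1+\eps)\ell$.

Call a path \emph{light} if it has at most $\eps\ell/3$ edges, and \emph{heavy} otherwise. Since $a\geq 4/\eps$,
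\begin{equation}\label{heavy}
\text{a cycle containing $a$ edge-disjoint heavy paths is long.}
\end{equation}

\subsection{The growing procedure}

An \emph{anchored cycle} is a triple $(B,S,\mathcal L)$ with the following properties.
\begin{center}
\begin{tabular}{lp{5.2in}}
(A1) & $S$ is a firm set with $|S|\geq n$.\\
(A2) & $B$ is a cycle of length less than $\ell$ that avoids $\beta(S)$.\\
(A3) & $\mathcal L=\{L_s: s\in S\}$ is a family of disjoint $V(B)$--$S$ paths avoiding $\beta(S)$, where $L_s$ ends at $s$.
\end{tabular}
\end{center}
We call $\beta(S)$ the \emph{core}, and write $b_s$ for the first vertex of $L_s$. The vertices $b_s$ are distinct, so $|S|<\ell$.

Distinct $s,s'\in S$ are \emph{consecutive} if one of the two arcs of $B$ between $b_s$ and $b_{s'}$ contains no other vertex $b_u$ with $u\in S$. A \emph{detour} is a path $R$ joining consecutive vertices $s,s'$ whose interior is nonempty and lies in the core. Its \emph{cost} is the length of the path $L_s\cup R\cup L_{s'}$.

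One round of the procedure consists of the following steps.
\begin{center}
\begin{tabular}{lp{5.2in}}
(GP1) & Choose a detour $R$ of cost at most $\eps\ell$, with ends $s$ and $s'$.\\
(GP2) & Obtain $B'$ from $B$ by replacing the arc between $b_s$ and $b_{s'}$ that contains no other $b_u$ with the path $L_s\cup R\cup L_{s'}$.\\
(GP3) & Let $S'$ be a smallest set such that $\beta(S')$ avoids $S\cup V(R)$.
\end{tabular}
\end{center}
The set in (GP3) exists, because $|S\cup V(R)|\leq \ell+\eps\ell=w$.

\begin{claim}\label{start}
There is an anchored cycle.
\end{claim}

\begin{proof}
By Lemma~\ref{exist} there is a firm set $F$ of size $2kn$. By Lemma~\ref{grid} there is a grid model rooted at $F$. Split the first $2kn$ rows into $k$ blocks of $2n$ consecutive rows. In each block, take the cycle of the grid that goes down the first column and returns along the second. These cycles lift to $k$ disjoint cycles of $G$. Since $(a)$ fails, one of them, say $B$, has length less than $\ell$.

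The cycle $B$ meets $2n$ branch sets that each contain a vertex of $F$. Let $|Z|<n$. More than $n$ of these branch sets avoid $Z$. The vertices of $F$ in them form a firm set, so one of these vertices lies in $\beta(Z)$. Then its whole branch set lies in $\beta(Z)$, and hence $B$ meets $\beta(Z)$.

Consequently, Lemma~\ref{sep} applied to $Y=V(B)$ gives a firm set $S$ with $|S|\geq n$, together with the paths required in (A3).
\end{proof}

\begin{claim}\label{round}
Suppose a round is applied to an anchored cycle $(B,S,\mathcal L)$. Then there is an anchored cycle $(B',S',\mathcal L')$, and $\beta(S')$ is a proper subset of $\beta(S)$.
\end{claim}

\begin{proof}
Let $Y=S\cup V(R)$. By Lemma~\ref{sep}, $S'$ is firm. As $S$ is firm and $\beta(S')$ avoids $S$, we have $|S'|\geq|S|\geq n$. This is (A1). By~\eqref{mono},
\begin{equation}\label{shrink}
\beta(S')\subseteq\beta(S)\setminus V(R).
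\end{equation}
The interior of $R$ is a nonempty subset of $\beta(S)$, so the core has become smaller.

The path $L_s\cup R\cup L_{s'}$ meets $B$ only in its ends, so $B'$ is a cycle. Its length is less than $\ell+\eps\ell$. Since $(b)$ fails, its length is less than $\ell$. The vertices of $B'$ in $\beta(S)$ all lie on $R$, so by~\eqref{shrink}, $B'$ avoids $\beta(S')$. This is (A2).

By Lemma~\ref{sep}$(ii)$, there are $|S'|$ disjoint $Y$--$S'$ paths avoiding $\beta(S')$. Let $M$ be one of them, with first vertex $y$. We show that
\begin{equation}\label{inside}
V(M)\setminus\{y\}\subseteq\beta(S)\setminus V(R).
\end{equation}
Assume that $M$ has at least one edge. The path $M-y$ avoids $S\cup V(R)$. By Lemma~\ref{sep}$(iii)$ and~\eqref{shrink}, its last vertex has a neighbor in $\beta(S)$. So $M-y$ lies in the component $\beta(S)$ of $G-S$, which gives~\eqref{inside}.

If $y\in V(R)$, keep $M$ as it is. Otherwise $y\in S\setminus\{s,s'\}$, and we replace $M$ by $L_y\cup M$. In this case $b_y$ is on $B'$ by (GP2), and it is the only vertex of $L_y$ on $B'$. By (A3) and~\eqref{inside}, the resulting $|S'|$ paths are disjoint, avoid $\beta(S')$, and meet $B'$ only in their first vertices. They end in distinct vertices of $S'$, so none of them contains a second vertex of $S'$. They form the family $\mathcal L'$.
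\end{proof}

\subsection{The procedure never stops}

\begin{lem}\label{detour}
Every anchored cycle $(B,S,\mathcal L)$ has a detour of cost at most $\eps\ell$.
\end{lem}

\begin{proof}
Suppose not. Choose a subpath $P$ of $B$ that contains exactly $n$ of the vertices $b_s$. Let these be $b_{s_1},\dots,b_{s_n}$ in their order along $P$, and let $F=\{s_1,\dots,s_n\}$. Then $s_p$ and $s_{p+1}$ are consecutive for each $p<n$.

Since $|S|<\ell$, Lemma~\ref{grid} gives a model $\eta$ of the $(n+1)\times(n+1)$ grid in $G[\beta(S)\cup F]$ rooted at $F$. Let $z_i$ be the vertex of $F$ in $\eta(i,1)$. All vertices of the model other than $z_1,\dots,z_n$ lie in $\beta(S)$. Paths in the model will use only edges of the branch sets and the chosen edges between them.

\medskip
{\bf Step 1:} \emph{Some column contains a light path from row $1$ to row $n$.}

For $2\leq c\leq ka+1$, let $Q_c$ be a shortest path from $\eta(1,c)$ to $\eta(n,c)$ within column $c$ of the model. Suppose that all these paths are heavy.

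Split the columns $2,\dots,ka+1$ into $k$ blocks of $a$ consecutive columns. In each block, form a cycle of the grid as follows. Start in row $n+1$, go up the first column to row $1$, go down the second to row $n$, go up the third to row $1$, and so on. As $a$ is even, the last column is traversed downwards. Continue down it to row $n+1$, and return along that row.

For each column $c$ of the block, the lift of this cycle contains a path from $\eta(1,c)$ to $\eta(n,c)$ within column $c$. That path is at least as long as $Q_c$, so it is heavy. By~\eqref{heavy}, we obtain $k$ disjoint long cycles, although $(a)$ fails.

So we may fix $c$ with $2\leq c\leq ka+1$ such that $Q=Q_c$ is light. Note that $c+1\leq n+1$. Neighboring branch sets are joined by a single edge of the model. Hence $Q$ passes through $\eta(1,c),\dots,\eta(n,c)$ in this order and meets each of them in a subpath.

\medskip
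{\bf Step 2:} \emph{There are many disjoint heavy paths from $P$ to $Q$.}

For $1\leq i\leq n$, let $T_i$ be a path that follows $L_{z_i}$ from $P$ to $z_i$, and then runs through $\eta(i,1),\dots,\eta(i,c)$ until it first meets $Q$. The paths $T_1,\dots,T_n$ are disjoint. Each meets $B$ only in its first vertex and $Q$ only in its last.

Suppose that $z_i$ and $z_j$ are consecutive and that $T_i$ and $T_j$ are both light. Join the last vertices of $T_i$ and $T_j$ along $Q$. The resulting path has length at most $\eps\ell$. Its part between $z_i$ and $z_j$ has nonempty interior, contained in $\beta(S)$. This part is a detour of cost at most $\eps\ell$, contrary to our assumption.

Applying this to the pairs $\{s_1,s_2\},\{s_3,s_4\},\dots,\{s_{n-1},s_n\}$, we see that at least $n/2=m^2$ of the paths $T_i$ are heavy. By Theorem~\ref{es}, there is a set $I$ of $m=k(a+2)$ rows such that the paths $T_i$ with $i\in I$ are heavy, and the position of the first vertex of $T_i$ on $P$ is a monotone function of $i\in I$.

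\medskip
{\bf Step 3:} \emph{These paths yield $k$ disjoint long cycles.}

List $I$ in increasing order and cut the list into $k$ groups of $a+2$ rows. Let $i_0<i_1<\dots<i_{a+1}$ be one group. Choose a path $U$ that starts on $Q$ in $\eta(i_0,c)$, runs through
\[
\eta(i_0,c),\ \eta(i_0,c+1),\ \eta(i_0+1,c+1),\ \dots,\ \eta(i_{a+1},c+1),\ \eta(i_{a+1},c),
\]
ends on $Q$ in $\eta(i_{a+1},c)$, and has no other vertex on $Q$. It avoids $B$ and $T_{i_1},\dots,T_{i_a}$.

From the first vertex of $U$, follow $Q$ to $T_{i_1}$. Go along $T_{i_1}$ to $P$, along $P$ to $T_{i_2}$, along $T_{i_2}$ to $Q$, along $Q$ to $T_{i_3}$, and so on. Since $a$ is even, $T_{i_a}$ brings us back to $Q$. Follow $Q$ to the last vertex of $U$, and return along $U$.

The subpaths of $Q$ used here are disjoint, because $Q$ meets the rows in order. The subpaths of $P$ are disjoint by the choice of $I$. So we have a cycle. It contains the heavy paths $T_{i_1},\dots,T_{i_a}$, and by~\eqref{heavy} it is long.

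Cycles from different groups use disjoint intervals of rows of the model, disjoint subpaths of $P$, and different members of $\mathcal L$. The model meets $B$ and the paths of $\mathcal L$ only in $z_1,\dots,z_n$, and a cycle can use $z_i$ only when $i$ lies in its own interval of rows or $z_i$ lies on its own subpath of $P$. In the latter case the other cycles avoid $z_i$, since they use the first column only along their own paths $T_j$. Hence the $k$ cycles are disjoint. This is impossible, because $(a)$ fails.
\end{proof}

By Claim~\ref{start}, there is an anchored cycle. By Lemma~\ref{detour} and Claim~\ref{round}, we can perform rounds forever, and the core shrinks in each of them. As $G$ is finite, this is a contradiction. Theorem~\ref{main} is proved.\qed

\subsection{Proof of Theorem~\ref{EPmain}}

Let $0<\eps<1$ and $\ell\geq\ell_0(k,\eps)$. We show by induction on $j$ that
\begin{equation}\label{upper}
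f(j,\ell)\leq (j-1)\big((1+\eps)\ell+1\big)\qquad\text{for }1\leq j\leq k.
\end{equation}
The case $j=1$ is trivial. Let $2\leq j\leq k$, and let $G$ have no $j$ disjoint long cycles.

\medskip
{\bf Case 1:} $G$ has a long cycle $C$ of length at most $(1+\eps)\ell$. Then $G-V(C)$ has no $j-1$ disjoint long cycles. Take the set given by induction for $G-V(C)$, and add $V(C)$ to it.

\medskip
{\bf Case 2:} $G$ has no such cycle. By Theorem~\ref{main}, $G$ has a tree-decomposition whose bags have size at most $(1+\eps)\ell+1$. For each long cycle, the nodes whose bags meet it form a subtree. If two of these subtrees are disjoint, then so are the cycles. Thus no $j$ of the subtrees are pairwise disjoint. By Theorem~\ref{gl}, the union of at most $j-1$ bags meets every long cycle.

\medskip
This proves~\eqref{upper}. Since $\eps$ is arbitrary, \eqref{lower} and~\eqref{upper} give the theorem.\qed

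\subsection{Proof of Corollary~\ref{twcor}}

The graph $K_{h-1}$ has no $H$-minor and has treewidth $h-2$, which gives the lower bound.

For the upper bound, let $0<\eps<1$ and $\ell_0=\ell_0(r,\eps)$. Let $h_1\geq\dots\geq h_r$ be the lengths of the cycles of $H$, and put $\ell_i=\max\{h_i,\ell_0\}$. Suppose that
\[
\tw(G)\geq(1+\eps)(\ell_1+\dots+\ell_r).
\]
Apply Theorem~\ref{main} with $k=r$ and $\ell=\ell_1$. In case $(a)$, we have $r$ disjoint cycles of length at least $\ell_1$, and hence an $H$-minor. In case $(b)$, delete the vertices of the cycle obtained. The treewidth drops by at most $(1+\eps)\ell_1$, so we can continue with $\ell_2$, and so on.

In the end we find disjoint cycles of lengths at least $\ell_1,\dots,\ell_r$, which give an $H$-minor. Therefore every graph with no $H$-minor has treewidth less than $(1+\eps)(h+r\ell_0)$.\qed

\end{document}
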